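# Congruence of applicative bisimilarity without finiteness conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschowitz and Lafont proved that an abstract form of applicative bisimilarity is a congruence when the transition rules preserve functional bisimulations. Their theorem also asks that the syntax functor preserve sifted colimits, that the rules be finitary, and that terms be well-founded. We remove all these side conditions, by replacing the transitive closure step of Howe's method with a different argument. Our theorem moreover allows terms as labels, structured targets, and transitions with several sources. Instances include infinitary languages with infinitary rules, probabilistic λ-calculus, and early context bisimilarity in the higher-order π-calculus, which their framework left open. Finally, we show that the theorem extends to negative premises stratified by transition type, and fails for locally stratified ones.

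**Keywords:** operational semantics; categorical semantics; bisimilarity; congruence; Howe's method.

## 1. Introduction

### 1.1. Motivation

Howe's method [How96] is the usual way of showing that applicative bisimilarity [Abr90] is a congruence. Building on [BHL20], Hirschowitz and Lafont turned it into a general theorem. They describe the syntax of a language by an endofunctor $\Sigma_0$ on a monoidal presheaf category, and its rules by a functor $\Sigma_1$. They prove [HL22, Theorem 6.15] that substitution-closed bisimilarity is a congruence, provided that

1. $\Sigma_1$ preserves functional bisimulations;
2. $\Sigma_0$ preserves sifted colimits;
3. $\Sigma_1$ is finitary, as is the tensor product in its second argument;
4. terms form the initial $\Sigma_0$-monoid.

The first condition is the rule format proper. The second was introduced to repair a gap in [BHL20], and excludes operations with infinitely many arguments. The third excludes rules with infinitely many premises, a restriction that the authors expect to be removable [HL22, §8.4]. The fourth excludes non-well-founded terms. A sequel [HL23] adds terms as labels and operations other than substitution. It remains finitary, and leaves early-style higher-order process calculi as an open problem.

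We show that conditions 2 and 3 may be deleted, and that condition 4 may be weakened to unique parsing of terms (Corollary 5.4). This follows from a more general result, Theorem 5.3, which also covers early-style bisimilarity.

### 1.2. Overview

There are three ingredients.

- We apply Howe's construction to the greatest simulation contained in a given precongruence, and show that this simulation is a precongruence. Congruence of bisimilarity follows without taking any transitive closure.
- We prove the simulation property of Howe's construction by exhibiting a subalgebra of the transition system. No initial chain is involved, hence no size condition.
- We let a transition have finitely many sources. A communication then becomes one transition out of a receiver and a sender, and the resulting bisimilarity is the early one.

### 1.3. Related work

The closest works are [HL22, HL23], from which we take dynamic signatures, vertical algebras, enhanced relations and the main hypothesis. Flexible simulations come from [HL23], after Bernstein [Ber98]. Our calculus of relations is in the style of Lassen [Las98] and Urbat et al. [UTG+23].

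Levy [Lev06] was the first to overcome the finitary nature of Howe's method. He treats a nondeterministic calculus with countable sums, also with non-well-founded syntax, using two extensions of bisimilarity defined by mutual coinduction. Our argument is different, and applies to a whole rule format. It is inspired by the nested simulations of Groote and Vaandrager [GV92]. To our knowledge, it has not been used with Howe's method before.

In the bialgebraic line of work, [GMS+23] treats strong bisimilarity and [UTG+23] weak similarity. Urbat [Urb25] treats bisimilarity and behavioural distances on initial algebras, through a fibrational version of the transitive closure step. Dal Lago et al. [DGL17] treat a λ-calculus with algebraic effects. We do not cover distances or arbitrary effects.

The two concrete congruence results in §7.2 and §7.3 are known [San96, LS15, DSA14]; what is new is that they are instances of one theorem. The idea of handling receiver and sender together is that of Lenglet and Schmitt's pseudo-simulation lemma [LS15].

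Negative premises are well understood at first order [Gro93, BG96]. Particular higher-order formats admit them [MGR05, GMS+23]. For languages with recursion, van Glabbeek [Gla17] proves full congruence for positive rules, and a weaker, "lean" congruence with negative premises.

### 1.4. Plan

We explain the new argument on λ-calculus in §2. We introduce transition systems in §3 and signatures in §4, and state the main theorem in §5. In §6 we give a rule format, add negative premises, and present counterexamples. Applications are in §7, the full proof is in §8, and §9 concludes.

### 1.5. Notation and preliminaries

We write $\widehat{\mathbb C}$ for the category of presheaves on a small category $\mathbb C$. Limits, colimits, images and unions in it are pointwise. A *relation* on a presheaf $M$ is a subpresheaf $R\subseteq M^2$, with projections $\pi_1,\pi_2$. We write $R;S$ for composition, $R^\dagger$ for converse, and $\mathbb 1$ for the diagonal. Given a functor $G$ and an element $w$ of $G(R)$, we abbreviate $G(\pi_k)(w)$ to $\pi_kw$. We use the axiom of choice.

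In a monoidal category with unit $I$, a *pointed strong* endofunctor $\Sigma_0$ comes with coherent maps $st_{X,Y}\colon\Sigma_0X\otimes Y\to\Sigma_0(X\otimes Y)$, natural in $X$ and in the pointed object $I\to Y$. A *$\Sigma_0$-monoid* [FPT99] is a monoid $(M,e,m)$ with a map $a\colon\Sigma_0M\to M$ such that
$$m\circ(a\otimes M)=a\circ\Sigma_0(m)\circ st_{M,M}.\tag{1}$$

## 2. Howe's method without transitive closure

Let us first look at λ-calculus. Call a relation on open terms *compatible* if it is closed under term formers and under substitution of related terms into related terms. Given a substitution-closed preorder $R$, its *Howe closure* $H$ is the least reflexive, compatible relation with $H;R\subseteq H$. Howe's key lemma says that if $R$ is a simulation, then so is $H$.

This settles the case of similarity. For bisimilarity, one usually shows that the transitive closure of $H$ is symmetric, which requires it to be compatible. To see that it is, one takes a chain of $H$-steps for each argument of an operation and pads the chains to a common length. This is impossible with infinitely many arguments. It is also the step for which [HL22] needs sifted colimits.

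We use another property of $H$: it is contained in every compatible preorder $P$ containing $R$. If $R$ is the *greatest* substitution-closed simulation contained in $P$, the key lemma therefore gives $H=R$. So $R$ is compatible.

Now take for $P$ the least congruence $E$ containing bisimilarity $\sim$. Then $R$ contains $\sim$, so $R\cap R^\dagger$ is a congruence containing $\sim$. Hence $E\subseteq R$. Thus $E$ is a symmetric simulation, and $E={\sim}$.

## 3. Transition systems and simulations

In this section, we generalise the transition systems of [HL22, HL23].

**Definition 3.1.** A *context* consists of small categories $\mathbb C_0$ of state types and $\mathbb C_1$ of transition types, and three functors $\Delta_s,\Delta_l,\Delta_t\colon\widehat{\mathbb C_0}\to\widehat{\mathbb C_1}$ of *sources*, *labels* and *targets*, such that

- for each $\alpha\in\mathbb C_1$ there are finitely many $s_1,\dots,s_n\in\mathbb C_0$ with $\Delta_s(X)(\alpha)=X(s_1)\times\dots\times X(s_n)$, naturally in $X$;
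- each functor $\Delta_t(-)(\alpha)$ maps pullbacks to weak pullbacks.

We put $\mathrm{In}=\Delta_s\times\Delta_l$ and $\Delta=\mathrm{In}\times\Delta_t$.

In [HL22] there is one source, no label and one target. In [HL23] there is also a finite tuple of labels.

**Definition 3.2.** A *transition system* $X$ consists of $X_0\in\widehat{\mathbb C_0}$, $X_1\in\widehat{\mathbb C_1}$ and a map $\partial=\langle\mathrm{in},\mathrm{tg}\rangle\colon X_1\to\Delta(X_0)$. We call $\mathrm{in}(e)$ the *input* of a transition $e$. Morphisms are pairs $(f_0,f_1)$ commuting with $\partial$.

A morphism $f\colon X\to Y$ is a *functional bisimulation* if, for all $e\in Y_1(\alpha)$ and all $w\in\mathrm{In}(X_0)(\alpha)$ mapped by $f$ to $\mathrm{in}(e)$, some transition with input $w$ is mapped by $f$ to $e$.

Fix a transition system $Z$ with states $M$. For a relation $R$ on $M$, let $\overline R$ be the image of $\Delta_t(R)\to\Delta_t(M)^2$. This operation is monotone, $\overline{\mathbb 1}$ is the diagonal, and
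$$\overline R;\overline S\subseteq\overline{R;S}.\tag{2}$$
Indeed, elements of $\Delta_t(R)$ and $\Delta_t(S)$ that agree in the middle come from an element of $\Delta_t(R\times_MS)$, and $R\times_MS$ maps to $R;S$.

**Definition 3.3.** A relation $R$ is a *simulation* if the following holds. For every transition $e$ with sources $(a_1,\dots,a_n)$, every $i$, and every $b$ with $a_i\mathrel Rb$, there is a transition $e'$ of the same type and label, with sources $(a_1,\dots,a_{i-1},b,a_{i+1},\dots,a_n)$, such that $\mathrm{tg}(e)\mathrel{\overline R}\mathrm{tg}(e')$. It is a *bisimulation* if both $R$ and $R^\dagger$ are simulations.

A transition $e\in Z_1(\alpha)$ is *$R$-matched* if, for every $w\in\mathrm{In}(R)(\alpha)$ with $\pi_1w=\mathrm{in}(e)$, there is $e'\in Z_1(\alpha)$ with $\mathrm{in}(e')=\pi_2w$ and $\mathrm{tg}(e)\mathrel{\overline R}\mathrm{tg}(e')$. The relation $R$ is a *flexible simulation* if all transitions are $R$-matched.

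Simulations include $\mathbb 1$, and are closed under unions and, by (2), under composition. A reflexive flexible simulation is a simulation: take $w$ diagonal on the label and on all sources but one.

## 4. Signatures for operational semantics

We now fix a context, and describe first the syntax and then the dynamics of a language.

### 4.1. Syntax

**Definition 4.1.** A *syntactic signature* consists of an endofunctor $F$ on $\widehat{\mathbb C_0}$ and a well-ordered family of bifunctors $\Gamma_i$ on $\widehat{\mathbb C_0}$, each cocontinuous in its first argument. An *algebra* is an object $X$ with maps $\nu\colon FX\to X$ and $\gamma_i\colon\Gamma_i(X,X)\to X$.

The functor $F$ describes term formers, including variables. The $\Gamma_i$ describe auxiliary operations such as substitution.

For relations $R,S$ on an algebra $M$, let $F[R]$ and $\Gamma_i[R,S]$ be the images of
$$\langle\nu\circ F\pi_k\rangle_{k=1,2}\colon FR\to M^2\qquad\text{and}\qquad\langle\gamma_i\circ\Gamma_i(\pi_k,\pi_k)\rangle_{k=1,2}\colon\Gamma_i(R,S)\to M^2.$$
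These operations are monotone and commute with converse.

A relation $R$ is *compatible* if $F[R]\subseteq R$ and $\Gamma_i[R,R]\subseteq R$ for all $i$, that is, if it is a subalgebra of $M^2$. A *precongruence* is a compatible preorder, and a *congruence* is a compatible equivalence relation. All three classes are closed under converse and arbitrary intersections.

**Lemma 4.2.** *The operation $\Gamma_i[-,Y]$ preserves unions, and $\Gamma_i[R;S,\,Y]\subseteq\Gamma_i[R,Y];\Gamma_i[S,\mathbb 1]$.*

*Proof.* The functor $\Gamma_i(-,Y)$ preserves coproducts and epimorphisms, which gives the first claim.

For the second, let $Q=R\times_MS$, with projections $p_1,p_2,p_3$ to $M$. Since $Q\to R;S$ is epi, any pair in $\Gamma_i[R;S,Y]$ comes from some $w$ in $\Gamma_i(Q,Y)$. Consider
$$a=\gamma_i\Gamma_i(p_1,\pi_1)w,\qquad b=\gamma_i\Gamma_i(p_2,\pi_2)w,\qquad c=\gamma_i\Gamma_i(p_3,\pi_2)w.$$
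The given pair is $(a,c)$. Mapping $Q$ to $R$ shows $(a,b)\in\Gamma_i[R,Y]$. Mapping $Q$ to $S$, and $Y$ to $\mathbb 1\cong M$ by $\pi_2$, shows $(b,c)\in\Gamma_i[S,\mathbb 1]$. ∎

**Definition 4.3.** A *syntax* is an algebra $M$ such that $\nu\colon FM\to M$ is invertible and one of the following conditions holds.

- **(G)** *Guarded operations.* For all $i$, all reflexive compatible $K$, and all $Y$ with $F[Y]\subseteq Y\subseteq K$, we have $\Gamma_i[F[K],Y]\subseteq F[K]\cup Y$.
- **(W)** *Well-founded recursion.* The $F$-algebra $M$ has no proper subalgebra. Moreover, for all $i$ and all relations $X\subseteq K$ such that $F[K]\subseteq K$ and $\Gamma_j[K,K]\subseteq K$ for $j<i$, the inclusion $\Gamma_i[X,K]\subseteq K$ implies $\Gamma_i[F[X],K]\subseteq K$.

These two conditions hold automatically in the settings of [HL22] and [HL23], respectively.

**Proposition 4.4.** *Let $\widehat{\mathbb C_0}$ be monoidal, with tensor cocontinuous on the left, and let $\Sigma_0$ be pointed strong. Any $\Sigma_0$-monoid $M$ such that $[e,a]\colon I+\Sigma_0M\to M$ is invertible is a syntax for $F=I+\Sigma_0$ and $\Gamma=\otimes$.*

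*Proof.* Let $K$ and $Y$ be as in (G). The map
$$I\otimes Y+\Sigma_0K\otimes Y\;\cong\;FK\otimes Y\to F[K]\otimes Y$$
is epi, so we may consider the two summands separately. By the left unit law, the first has image $Y$ in $M^2$.

Since $F[Y]\subseteq Y$, the object $Y$ is pointed, and its projections preserve the point. By (1) and naturality of $st$, the map from the second summand to $M^2$ factors as
$$\Sigma_0K\otimes Y\xrightarrow{st}\Sigma_0(K\otimes Y)\to\Sigma_0(K\otimes K)\to\Sigma_0K\to M^2.$$
Its image is thus contained in $F[K]$. ∎

**Proposition 4.5.** *Let $M$ be an algebra which is initial as an $F$-algebra. Suppose given, for each $i$, a monad $T$ with an action $\mathrm{ev}\colon TM\to M$, such that relations closed under $F$ and the $\Gamma_j$, $j<i$, are $T$-subalgebras of $M^2$. Suppose also given a natural transformation $d\colon\Gamma_i(FX,Y)\to T(\Gamma_i(X,TY)+X+Y)$ such that*
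$$\gamma_i\circ\Gamma_i(\nu,M)=\mathrm{ev}\circ T[\gamma_i\circ\Gamma_i(M,\mathrm{ev}),\mathrm{id},\mathrm{id}]\circ d.$$
*Then $M$ is a syntax.*

This is the shape of the incremental structural laws of [HL23].

*Proof.* An initial algebra has invertible structure map and no proper subalgebra. Let $X\subseteq K$ be as in (W), with $\Gamma_i[X,K]\subseteq K$. We then have maps $TK\to K$ and $\Gamma_i(X,K)\to K$ over $M^2$. By naturality of $d$, the right-hand side of the equation defines a map $\Gamma_i(FX,K)\to K$ over $M^2$. We conclude because $\Gamma_i(FX,K)\to\Gamma_i(F[X],K)$ is epi. ∎

### 4.2. Dynamics

Fix a syntax $M$, and a subcategory $\mathcal M$ of algebras containing $M$, whose objects we call *models*. A precongruence $P$ is *admissible* if $\mathcal M$ contains both projections $H\to M$ of every reflexive compatible $H\subseteq P$. If $\mathcal M$ consists of all algebras, or of all $\Sigma_0$-monoids, then every precongruence is admissible. Other choices will be needed only in §6.2.

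Let $\mathcal M\text{-Trans}$ be the category of transition systems whose states form a model, with morphisms whose state part is in $\mathcal M$. Put $\mathrm{In}^F(X)=\Delta_s(X+FX)\times\Delta_l(X)$. Thus each source is either left uninspected or decomposed once.

**Definition 4.6.** A *dynamic signature* is a functor $\Sigma_1\colon\mathcal M\text{-Trans}\to\widehat{\mathbb C_1}$ with a natural transformation
$$\langle\mathrm{in}^F,\mathrm{tg}\rangle\colon\Sigma_1(X)\to\mathrm{In}^F(X_0)\times\Delta_t(X_0).$$
It *preserves functional bisimulations* if the following holds for every functional bisimulation $f\colon X\to Y$. Given $r\in\Sigma_1(Y)(\alpha)$ and $w\in\mathrm{In}^F(X_0)(\alpha)$ mapped by $f$ to $\mathrm{in}^F(r)$, there is $\tilde r\in\Sigma_1(X)(\alpha)$ with $\mathrm{in}^F(\tilde r)=w$ and $\Sigma_1(f)(\tilde r)=r$.

Elements of $\Sigma_1(X)$ are rule instances with premises in $X$. Applying $[\mathrm{id},\nu]$ to the sources gives a map $\Sigma_1(X)\to\Delta(X_0)$, which returns the conclusion of an instance.

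**Definition 4.7.** A *vertical algebra* on $M$ is a transition system $Z$ with $Z_0=M$, together with a map $\rho\colon\Sigma_1(Z)\to Z_1$ over $\Delta(M)$. It is *inductive* if the only subpresheaf $A\subseteq Z_1$ such that $\Sigma_1(M,A)\to\Sigma_1(Z)\xrightarrow{\rho}Z_1$ factors through $A$ is $Z_1$ itself.

An initial vertical algebra is inductive, since the inclusion of such an $A$ has a section. Moreover, an inductive vertical algebra always exists. Indeed, by the Knaster–Tarski theorem, there is a least $A\subseteq\Delta(M)$ containing the image of $\Sigma_1(M,A)\to\Delta(M)$. We call it the system *generated* by $\Sigma_1$.

## 5. Enhanced bisimilarity

In this section, we state the main theorem and specialise it to the setting of [HL22]. Let $Z$ be a transition system on a syntax $M$.

**Definition 5.1.** A relation $R$ is *enhanced* if $\Gamma_i[R,\mathbb 1]\subseteq R$ for all $i$.

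For $\Gamma=\otimes$, this means substitution-closed. Reflexive compatible relations are enhanced. By Lemma 4.2, enhanced relations are closed under unions and composition, and they are clearly closed under converse. As simulations are also closed under unions and composition, we obtain:

**Lemma 5.2.** *Every precongruence $P$ contains a greatest enhanced simulation $\mathrm{Sim}(P)$, which is a preorder. Every congruence $P$ contains a greatest enhanced bisimulation $\mathrm{Bis}(P)$, which is an equivalence relation.*

*Enhanced bisimilarity* is ${\sim}=\mathrm{Bis}(M^2)$.

**Theorem 5.3.** *Let $M$ be a syntax, $\Sigma_1$ a dynamic signature preserving functional bisimulations, and $Z$ an inductive vertical algebra on $M$.*

1. *For every admissible precongruence $P$, the relation $\mathrm{Sim}(P)$ is a precongruence and a flexible simulation.*
2. *For every admissible congruence $P$, the relation $\mathrm{Bis}(P)$ is a congruence and a flexible simulation.*

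*In particular, if $M^2$ is admissible, then enhanced bisimilarity is a congruence.*

*Proof sketch (the full proof is in §8).* Let $H$ be the Howe closure of $R=\mathrm{Sim}(P)$. Either of (G) and (W) yields the inversion property $H\subseteq F[H];R$ (Lemma 8.1). Using it, we show that the transitions all of whose restrictions are $H$-matched form a subalgebra of $Z$. So $H$ is a flexible simulation (Lemma 8.2). We then argue as in §2. ∎

Iterating the first part shows that similarity and all nested similarities are precongruences. The second part gives the announced strengthening of [HL22, Theorem 6.15].

**Corollary 5.4.** *Consider functors $\mathbf s,\mathbf t\colon\mathbb C_1\to\mathbb C_0$ and a monoidal structure on $\widehat{\mathbb C_0}$ whose tensor is cocontinuous on the left. Let*

- *$\Sigma_0$ be any pointed strong endofunctor;*
- *$M$ be any $\Sigma_0$-monoid such that $I+\Sigma_0M\to M$ is invertible;*
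- *$\Sigma_1$ be any functor from transition $\Sigma_0$-monoids to $\widehat{\mathbb C_1}$, with a natural map $\Sigma_1(X)\to\Sigma_0(X_0)\mathbf s\times X_0\mathbf t$, that preserves functional bisimulations;*
- *$Z$ be any inductive vertical algebra on $M$.*

*Then the terminal substitution-closed bisimulation span ${\sim^\otimes}\to Z^2$ is a morphism of transition $\Sigma_0$-monoids.*

*Proof.* Take $\Delta_sX=X\mathbf s$, $\Delta_l=1$ and $\Delta_tX=X\mathbf t$, and let models be $\Sigma_0$-monoids. By Proposition 4.4, $M$ is a syntax. Composing with the injection $\Sigma_0X\to X+FX$ makes $\Sigma_1$ a dynamic signature in our sense. It still preserves functional bisimulations, because an element mapped into this summand lies in this summand. So $\sim$ is a congruence, hence a sub-$\Sigma_0$-monoid of $M^2$.

It remains to identify $\sim^\otimes$. Equip $\sim$ with all pairs of transitions having $\sim$-related sources and targets. This gives a subobject of $Z^2$ which is a substitution-closed bisimulation span. Given any other such span $S$, the image of $S_0$ in $M^2$ is a bisimulation, and is enhanced because $-\otimes M$ preserves epis. So $S$ factors, uniquely, through our subobject, which is therefore $\sim^\otimes$. ∎

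In [HL22], $M$ is the initial $(I+\Sigma_0)$-algebra and $Z$ is the initial vertical algebra, so the theorem proved there is a special case.

**Example 5.5.** The corollary is new even for finitary $\Sigma_0$. Let $\mathbb F$ be the category of finite ordinals and all maps. On $[\mathbb F,\mathbf{Set}]$, let $\Sigma_0X(n)$ consist of those elements of $X(n+1+1)$ that are invariant under swapping the last two variables. This symmetric binder is finitary, and inherits the usual pointed strength.

Let $X=\mathbb F(2,-)$, and let $X'$ be its quotient by the nontrivial automorphism of $2$. Then $\Sigma_0X(0)$ is empty and $\Sigma_0X'(0)$ is not. So $\Sigma_0$ does not preserve reflexive coequalisers, which are sifted colimits.

## 6. Rules, and the limits of the theorem

In this section, $\mathbb C_1$ is discrete. We start from a category of models for which $M^2$ is admissible.

### 6.1. Positive rules

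The following is a transfinite, multi-source form of the cellularity criterion of [HL22, §7].

**Definition 6.1.** A *rule* of type $\alpha$ consists of the following data, where $X$ ranges over models.

- A *pattern*: a coproduct summand $A$ of the functor $X\mapsto\mathrm{In}^F(X)(\alpha)$.
- An ordinal $\kappa$ and *premise types* $(\alpha_j)_{j<\kappa}$. For $j\le\kappa$, put $B_j(X)=A(X)\times\prod_{k<j}\Delta_t(X)(\alpha_k)$.
- Natural maps $\iota_j\colon B_j(X)\to\mathrm{In}(X)(\alpha_j)$ for $j<\kappa$, and $\omega\colon B_\kappa(X)\to\Delta_t(X)(\alpha)$.

An *instance* in a transition system $X$ is a tuple $(a,(e_j)_{j<\kappa})$ with $a\in A(X_0)$, $e_j\in X_1(\alpha_j)$, and $\mathrm{in}(e_j)=\iota_j(a,(\mathrm{tg}\,e_k)_{k<j})$. We map it to $(a,\omega(a,(\mathrm{tg}\,e_k)_{k<\kappa}))$.

Typically, the pattern makes each source either a metavariable or a term former applied to distinct metavariables. Targets of premises are fresh metavariables. Inputs of premises are arbitrary expressions in earlier metavariables.

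**Proposition 6.2.** *The instances of any set of rules form a dynamic signature that preserves functional bisimulations.*

*Proof.* Let $f\colon X\to Y$ be a functional bisimulation, $(a,(e_j))$ an instance in $Y$, and $\tilde a\in\mathrm{In}^F(X_0)(\alpha)$ an element over $a$. Since $A$ is a summand, $\tilde a\in A(X_0)$. Suppose $\tilde e_k$ has been chosen over $e_k$ for all $k<j$. By naturality, $\iota_j(\tilde a,(\mathrm{tg}\,\tilde e_k)_{k<j})$ lies over $\mathrm{in}(e_j)$, so it is the input of some $\tilde e_j$ over $e_j$. Transfinite recursion yields the required instance. ∎

### 6.2. Negative premises

Let us also allow a rule to have a set of *negative premises*. Each is a type $\beta$ with a natural map $B_\kappa(X)\to\mathrm{In}(X)(\beta)$, and asserts that the resulting input has no transition.

A set of rules is *stratified by type* if types can be given ordinal ranks so that positive premises have rank at most that of the conclusion, and negative premises have smaller rank. It then generates a system $Z\subseteq\Delta(M)$ by taking least fixed points one rank at a time.

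**Theorem 6.3.** *For any set of rules stratified by type, enhanced bisimilarity on the generated system is a congruence.*

*Proof.* Let $Z^\lambda$ be the restriction of $Z$ to types of rank less than $\lambda$, and $\sim_\lambda$ its enhanced bisimilarity. We show by induction on $\lambda$ that $\sim_\lambda$ is a congruence and a flexible simulation of $Z^\lambda$. For large $\lambda$, this gives the result.

Let $P=\bigcap_{\xi<\lambda}{\sim_\xi}$. It is a congruence containing $\sim_\lambda$. A negative premise of a rule of rank $\xi<\lambda$ has a type $\beta$ of rank less than $\xi$, and $\sim_\xi$ is a symmetric flexible simulation of $Z^\xi$. Hence:

(∗) for $H\subseteq P$ and $w\in\mathrm{In}(H)(\beta)$, the input $\pi_1w$ has a transition in $Z$ iff $\pi_2w$ has one.

Now take as models $M$ and the reflexive compatible relations $H\subseteq P$, with only identities and the projections $H\to M$ as morphisms. Then $P$ is admissible. Let $\Sigma_1(X)$ consist of those instances of rules of rank less than $\lambda$ whose negative premises, projected to $M$, hold in $Z$. By (∗), the choice of projection is irrelevant, so $\Sigma_1$ is a functor.

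It preserves functional bisimulations, because the lift constructed in Proposition 6.2 has negative premises lying over those of the given instance. Furthermore, $Z^\lambda$ is an inductive vertical algebra: by induction on ranks, a subsystem closed under $\Sigma_1$ contains all transitions of each rank. Theorem 5.3 now applies to $\mathrm{Bis}(P)={\sim_\lambda}$. ∎

At first order, it is enough to rank individual transitions rather than their types [Gro93]. Call this *local stratification*. One might hope for the same here, but this is false.

**Proposition 6.4.** *There is a finite, locally stratified set of rules, on a syntax with four terms, for which bisimilarity is not a congruence.*

*Proof.* There are two sorts, functions and programs, and no auxiliary operations. The functions are two constants $f$ and $g$. The only program former is $Y$, which takes a function.

Let $\Delta_t=1$, so that transitions are predicates. The types $p$ and $q$ have a program as source. The types $p'$ and $q'$ have a function as source and a program as label. The rules are
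$$\frac{p(t)}{p'(f,t)}\quad\frac{\neg p(t)}{q'(f,t)}\quad\frac{q(t)}{q'(g,t)}\quad\frac{\neg q(t)}{p'(g,t)}\quad\frac{p'(h,Yh)}{p(Yh)}\quad\frac{q'(h,Yh)}{q(Yh)}.$$
The following table gives a local stratification of the twelve possible transitions, together with the generated system.

| Rank | True | False |
|---|---|---|
| 0 | | $p(Yf),\ p'(f,Yf),\ q(Yg),\ q'(g,Yg)$ |
| 1 | $q(Yf),\ q'(f,Yf),\ p(Yg),\ p'(g,Yg)$ | |
| 2 | $p'(f,Yg),\ q'(g,Yf)$ | $q'(f,Yg),\ p'(g,Yf)$ |

Both $f$ and $g$ satisfy only $q'$ at the label $Yf$, and only $p'$ at the label $Yg$. Hence $f\sim g$. But $q(Yf)$ holds and $q(Yg)$ does not. ∎

### 6.3. The remaining hypotheses

**Proposition 6.5.** *Theorem 5.3 becomes false if one omits any one of the following: (a) preservation of functional bisimulations; (b) inductiveness of $Z$; (c) injectivity of $\nu$; (d) finiteness of the number of sources.*

*Proof.* We work in $\mathbf{Set}$, with $\Delta_l=\Delta_t=1$ and no auxiliary operations. There are constants $c$ and $d$, an operation $o$, and a unary predicate $p$. In each case $c\sim d$, but $o$ does not preserve $\sim$.

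(a) Let $o$ be binary, with the axiom $p(o(x,x))$. Compare $o(c,c)$ and $o(c,d)$.

(b) Let $o$ be unary, with the rule deriving $p(o(x))$ from itself. Take the vertical algebra whose only transition is $p(o(c))$.

(c) Let $o$ be unary, add a constant $k$ with the axiom $p(k)$, and quotient terms by $o(c)=k$.

(d) Let $o$ have countable arity. Add a predicate $q$ with countably many sources, and axioms saying that $q(x_1,x_2,\dots)$ holds when all but finitely many $x_i$ are $c$. Derive $p(o(x_1,x_2,\dots))$ from $q(x_1,x_2,\dots)$. Changing one source never affects $q$, so $c\sim d$. Compare $o(c,c,\dots)$ and $o(d,d,\dots)$. ∎

## 7. Applications

### 7.1. Infinitary languages

Consider a set of operations $o$, each with an arbitrary set $J_o$ of arguments, where argument $j$ binds $d_{o,j}\in\mathbb N$ variables. On $[\mathbb F,\mathbf{Set}]$ with its substitution tensor, this gives the pointed strong functor
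$$\Sigma_0X(n)=\sum_o\prod_{j\in J_o}X(n+d_{o,j}).$$
Let $M$ consist either of the well-founded terms, or of all possibly non-well-founded terms [MU04]. In both cases, $M$ is a $\Sigma_0$-monoid with $I+\Sigma_0M\cong M$. Propositions 4.4 and 6.2 and Theorems 5.3 and 6.3 give:

**Corollary 7.1.** *For any set of rules over $M$, with any number of premises, and stratified by type if some premises are negative, substitution-closed bisimilarity is a congruence.*

A rule may, for instance, evaluate infinitely many subterms, substitute the results into one another, and return an infinite tuple. Proposition 6.2 and Corollary 5.4 also confirm the expectation of [HL22, §8.4] about infinitely many premises, with no accessibility assumption.

**Remark 7.2.** For non-well-founded terms, one also gets closure under infinite contexts with infinitely many holes. Let $F^\infty Y$ be the final coalgebra of $Y+F(-)$. Add the operation $\Gamma(X,Y)=X\times F^\infty Y$, where $\gamma$ ignores its first component and plugs terms into the holes of the second.

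Every reflexive relation is enhanced for this operation, so $\sim$ is unchanged. A reflexive compatible $K$ is closed under plugging. For $Y\subseteq K$, the isomorphism $F^\infty Y\cong Y+FF^\infty Y$ then shows that the image of $F^\infty Y$ in $M^2$ lies in $Y\cup F[K]$. So (G) still holds.

### 7.2. Early bisimilarity in the higher-order π-calculus

Processes are given by
$$P::=x\mid 0\mid P|Q\mid a(x).P\mid\bar a\langle P\rangle.Q\mid(\mathsf{new}\,b)P.$$
In the standard semantics [San96, LS15], a process has τ-transitions, inputs $P\xrightarrow{a}A$ to abstractions $A=(x)P'$, and outputs $P\xrightarrow{\bar a}C$ to concretions $C=(\mathsf{new}\,\tilde b)\langle Q\rangle Q'$. These interact by $A\bullet C=(\mathsf{new}\,\tilde b)(P'[Q]\,|\,Q')$.

An *early context bisimulation* is a symmetric relation $R$ on closed processes such that, whenever $P\mathrel RQ$:

- if $P\xrightarrow\tau P'$, then $Q\xrightarrow\tau Q'$ for some $Q'$ with $P'\mathrel RQ'$;
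- if $P\xrightarrow aA$, then for all $C$ there is $Q\xrightarrow aA'$ with $(A\bullet C)\mathrel R(A'\bullet C)$;
- if $P\xrightarrow{\bar a}C$, then for all $A$ there is $Q\xrightarrow{\bar a}C'$ with $(A\bullet C)\mathrel R(A\bullet C')$.

Let $\mathbb C_0^{op}=\mathbb I\times\mathbb F$, where $\mathbb I$ is the category of finite ordinals and injections. The type $(n,m)$ is that of processes with $n$ names and $m$ variables. Processes form the initial algebra of
$$FX(n,m)=m+1+X(n,m)^2+n\times X(n,m+1)+n\times X(n,m)^2+X(n+1,m).$$
Substitution has arity $\Gamma(X,Y)(n,m)=\int^kX(n,k)\times Y(n,m)^k$. It is defined by structural recursion, using only weakening and variables to go under binders. Hence (W) holds.

For each $n$, we take a transition type τ with one source, and for each $a\in n$ a type $a$ with two sources. All sources and targets have type $(n,0)$. The rules are the following.

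1. $(a(x).P,\ \bar a\langle Q\rangle.Q')\xrightarrow aP[Q]\,|\,Q'$.
2. If $(P,Q)\xrightarrow aN$, then each of $(P|S,Q)$, $(S|P,Q)$, $(P,Q|S)$ and $(P,S|Q)$ has an $a$-transition to $N|S$.
3. If $(P,Q)\xrightarrow aN$, then $((\mathsf{new}\,b)P,Q)$ and $(P,(\mathsf{new}\,b)Q)$ have an $a$-transition to $(\mathsf{new}\,b)N$, provided $b$ is fresh for $a$ and for the other source.
4. If $(P,Q)\xrightarrow aN$, then $P|Q\xrightarrow\tau N$ and $Q|P\xrightarrow\tau N$.
5. τ-transitions are closed under parallel composition and restriction.

All of them fit Definition 6.1; in rule 3, the premise is at $n+1$ names, and the other source is weakened. So enhanced bisimilarity on the generated system $Z$ is a congruence.

**Proposition 7.3.** *Enhanced bisimilarity on $Z$ is the open extension of early context bisimilarity.*

*Proof.* We use standard facts on structural congruence $\equiv$. It is stable under substitution and is an early context bisimulation. Moreover, up to $\equiv$, the operation $\bullet$ commutes in each argument with parallel composition, and with restriction of a name fresh for the other argument.

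Let $Z'$ have the standard τ-transitions, and a transition $(P,Q)\xrightarrow aA\bullet C$ whenever $P\xrightarrow aA$ and $Q\xrightarrow{\bar a}C$. Rules 1–3 mirror the standard rules for inputs and outputs. By induction on derivations and the commutation laws, every transition of $Z$ is therefore one of $Z'$ up to $\equiv$ on its target, and conversely.

Now $\equiv$ is an enhanced bisimulation of $Z'$, hence of $Z$. A preorder containing $\equiv$ is a simulation for $Z$ iff it is one for $Z'$. So $Z$ and $Z'$ have the same enhanced bisimilarity $\sim$.

The open extension of early context bisimilarity is an enhanced bisimulation of $Z'$: the input and output clauses deal with the first and second source, respectively.

Conversely, let $P\sim Q$ be closed, let $P\xrightarrow aA$, and let $C=(\mathsf{new}\,\tilde b)\langle S\rangle S'$. After weakening, we may assume that the free names of $C$ are available. The process $T=(\mathsf{new}\,\tilde b)\bar a\langle S\rangle.S'$ has a single output, which is $C$ up to $\equiv$. Matching the transition out of $(P,T)$ by one out of $(Q,T)$ gives $Q\xrightarrow aA'$ with $A\bullet C\sim A'\bullet C$. Outputs are treated in the same way, using $T=a(x).S$ as first source. Thus the closed processes that are $\sim$-related over some set of names form an early context bisimulation. Since $\sim$ is substitution-closed, it is contained in the open extension of early context bisimilarity. ∎

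### 7.3. Probabilistic choice

Extend call-by-name λ-calculus with a fair choice $\oplus$. A closed term $e$ denotes a subdistribution $[\![e]\!]$ on bodies $b\in M(1)$. It is given by the least solution of
$$[\![\lambda x.b]\!]=\delta_b,\qquad[\![e_1\oplus e_2]\!]=\tfrac12[\![e_1]\!]+\tfrac12[\![e_2]\!],\qquad[\![e_1e_2]\!]=\sum_b[\![e_1]\!](b)\,[\![b[e_2]]\!].$$

We take one transition type $\Downarrow$, with one closed source, no label, and $\Delta_tX=\mathcal D(X(1))$. Here $\mathcal D$ is the functor of finitely supported subdistributions. It maps pullbacks to weak pullbacks, by taking conditional products. There are five kinds of instances. The first four are
$$\frac{}{e\Downarrow0}\qquad\frac{0\le p<1}{\lambda x.b\Downarrow p\,\delta_b}\qquad\frac{e_1\Downarrow\mu_1\quad e_2\Downarrow\mu_2}{e_1\oplus e_2\Downarrow\frac12\mu_1+\frac12\mu_2}\qquad\frac{e\Downarrow\mu\quad\mu'\le\mu}{e\Downarrow\mu'}.$$
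An instance of the fifth kind consists of a transition $e_1\Downarrow\mu$, a closed term $e_2$, and a finitely supported subdistribution $\theta$ with first marginal $\mu$, on pairs $(b,r)$ where $r$ is a transition out of $b[e_2]$. Its conclusion is $e_1e_2\Downarrow\sum\theta(b,r)\,\mathrm{tg}(r)$.

This signature preserves functional bisimulations. The first three kinds fit Definition 6.1. For the last two, lift the first premise, obtaining a target $\tilde\mu$ over $\mu$. For $\tilde b$ in the support of $\tilde\mu$ and lying over $b$, put $k(\tilde b)=\tilde\mu(\tilde b)/\mu(b)$. Lift $\mu'$ by giving $\tilde b$ the weight $k(\tilde b)\mu'(b)$. Lift $\theta$ by giving $(\tilde b,\tilde r)$ the weight $k(\tilde b)\theta(b,r)$, where $\tilde r$ is a chosen lift of $r$ with source $\tilde b[\tilde e_2]$.

Write $\mu\ll\chi$ when $\mu$ is finitely supported and $\mu(b)<\chi(b)$ on its support. In the generated system, $e\Downarrow\mu$ iff $\mu\ll[\![e]\!]$. The forward direction is by induction on derivations. Conversely, $\mu\ll[\![e]\!]$ implies $\mu\ll[\![e]\!]_j$ for some finite Kleene iterate, and we proceed by induction on $j$. By continuity of the equations, $\mu$ lies below the right-hand side evaluated at subdistributions that are $\ll$ the previous iterate. These are derivable, and the fourth rule concludes.

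For an equivalence relation $R$, two subdistributions are $\overline R$-related iff they agree on each $R$-class. So $R$ is a simulation iff $[\![e]\!]$ and $[\![e']\!]$ agree on each class whenever $e\mathrel Re'$. Enhanced bisimilarity is thus the open extension of probabilistic applicative bisimilarity [DSA14], and it is a congruence by Theorem 5.3.

## 8. Congruence of enhanced bisimilarity

This section contains the proof of Theorem 5.3, whose hypotheses we now assume.

### 8.1. The Howe closure

Let $R$ be an enhanced preorder. Its *Howe closure* $H$ is the least reflexive compatible relation such that $H;R\subseteq H$. It exists because these conditions are stable under intersections. It contains $R$, and is contained in every precongruence containing $R$.

**Lemma 8.1.** *We have $H\subseteq F[H];R$.*

*Proof.* Suppose first that (G) holds. Let $Y=F[H];R$, so that $F[H]\subseteq Y\subseteq H$. We check that $Y$ satisfies the conditions defining $H$.

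Since $\nu$ is epi, $\mathbb 1\subseteq F[\mathbb 1]\subseteq Y$. Since $R$ is transitive, $Y;R\subseteq Y$. Moreover, $F[Y]\subseteq F[H]\subseteq Y$. Finally, by Lemma 4.2, condition (G) with $K=H$, and the fact that $R$ is enhanced,
$$\Gamma_i[Y,Y]\subseteq\Gamma_i[F[H],Y];\Gamma_i[R,\mathbb 1]\subseteq(F[H]\cup Y);R\subseteq Y.$$
Hence $H\subseteq Y$.

Suppose now that (W) holds. Let $K$ be the least relation with $F[K];R\subseteq K$. Then $K=F[K];R$ and $K\subseteq H$. It suffices to show that $K$ satisfies the conditions defining $H$, for then $H=K$.

We have $F[K]\subseteq K$ and $K;R\subseteq K$, because $R$ is a preorder. The elements $a$ with $a\mathrel Ka$ form an $F$-subalgebra of $M$, so $K$ is reflexive.

We prove $\Gamma_i[K,K]\subseteq K$ by induction on $i$. By Lemma 4.2, there is a greatest $X\subseteq K$ such that $\Gamma_i[X,K]\subseteq K$. We have $F[X];R\subseteq K$. By Lemma 4.2, condition (W) and the induction hypothesis,
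$$\Gamma_i[F[X];R,\,K]\subseteq\Gamma_i[F[X],K];\Gamma_i[R,\mathbb 1]\subseteq K;R\subseteq K.$$
So $F[X];R\subseteq X$ by maximality of $X$, and $K\subseteq X$ by minimality of $K$. ∎

### 8.2. The simulation property

**Lemma 8.2.** *Let $R$ be an enhanced preorder which is a simulation and is contained in an admissible precongruence. Then its Howe closure $H$ is a flexible simulation.*

*Proof.* By admissibility, $H$ is a model and both of its projections are in $\mathcal M$.

Let $A\subseteq Z_1$ be the union of all subpresheaves consisting of $H$-matched transitions. Let $j\colon Z'=(M,A)\to Z$ be the inclusion. We will show that every element in the image of $\rho\circ\Sigma_1(j)$ is $H$-matched. This image is a subpresheaf, so it is then contained in $A$. Since $Z$ is inductive, it follows that $A=Z_1$, as required.

Define a transition system $W$ by $W_0=H$ and
$$W_1=\{(e,e',z)\in A\times Z_1\times\Delta(H)\mid\pi_1z=\partial e,\ \pi_2z=\partial e'\},$$
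with $\partial(e,e',z)=z$. It comes with morphisms $p_1\colon W\to Z'$ and $p_2\colon W\to Z$. As all transitions in $A$ are $H$-matched, $p_1$ is a functional bisimulation.

Let $r\in\Sigma_1(Z')(\alpha)$, with $\mathrm{in}^F(r)=((u_1,\dots,u_n),l)$ and $\mathrm{tg}(r)=t$. The transition $e=\rho(\Sigma_1(j)(r))$ has sources $a_i=[\mathrm{id},\nu](u_i)$, label $l$ and target $t$. Consider any $w\in\mathrm{In}(H)(\alpha)$ with $\pi_1w=\mathrm{in}(e)$. It consists of pairs $(a_i,b_i)\in H(s_i)$ and a label $\tilde l\in\Delta_l(H)(\alpha)$ with $\pi_1\tilde l=l$.

*Step 1: decomposing the sources.* We find $\tilde u_i\in(H+FH)(s_i)$ such that $\pi_1\tilde u_i=u_i$, and such that $c_i=[\mathrm{id},\nu](\pi_2\tilde u_i)$ satisfies $c_i\mathrel Rb_i$.

- If $u_i$ lies in the summand $M$, take $\tilde u_i=(a_i,b_i)$. Then $c_i=b_i$.
- If $u_i$ lies in $FM$, Lemma 8.1 gives $\tilde u_i\in FH(s_i)$ with $\nu(\pi_1\tilde u_i)=a_i=\nu(u_i)$ and $\nu(\pi_2\tilde u_i)\mathrel Rb_i$. Since $\nu$ is injective, $\pi_1\tilde u_i=u_i$.

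*Step 2: lifting the instance.* Since $\Sigma_1$ preserves functional bisimulations, there is $\tilde r\in\Sigma_1(W)(\alpha)$ with $\Sigma_1(p_1)(\tilde r)=r$ and $\mathrm{in}^F(\tilde r)=((\tilde u_i)_i,\tilde l)$. Its target $\tilde t\in\Delta_t(H)(\alpha)$ satisfies $\pi_1\tilde t=t$. The transition $e_0=\rho(\Sigma_1(p_2)(\tilde r))$ has sources $(c_i)_i$, label $\pi_2\tilde l$ and target $\pi_2\tilde t$. In particular, $t\mathrel{\overline H}\mathrm{tg}(e_0)$.

*Step 3: moving the sources.* Since $R$ is a simulation, we may replace $c_1,\dots,c_n$ with $b_1,\dots,b_n$, one at a time. This yields transitions $e_1,\dots,e_n$, all with label $\pi_2\tilde l$, such that $\mathrm{tg}(e_{i-1})\mathrel{\overline R}\mathrm{tg}(e_i)$ and $\mathrm{in}(e_n)=\pi_2w$. By (2), $\overline H;\overline R\subseteq\overline{H;R}\subseteq\overline H$. Hence $t\mathrel{\overline H}\mathrm{tg}(e_n)$, and $e$ is $H$-matched. ∎

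### 8.3. Symmetry

*Proof of Theorem 5.3.* (1) Let $R=\mathrm{Sim}(P)$, and let $H$ be its Howe closure, so that $R\subseteq H\subseteq P$. By Lemma 8.2, $H$ is a flexible simulation. Being reflexive and compatible, it is thus an enhanced simulation. Maximality of $R$ gives $H=R$. So the preorder $R$ is compatible and is a flexible simulation.

(2) Let $B=\mathrm{Bis}(P)$, and let $E$ be the intersection of all congruences containing $B$. Then $E$ is a congruence contained in $P$, hence is admissible. By (1), $R=\mathrm{Sim}(E)$ is a precongruence and a flexible simulation.

Since $B$ is an enhanced simulation contained in $E$, we have $B\subseteq R$. Since $B$ is symmetric, it is contained in the congruence $R\cap R^\dagger$. Therefore
$$E\subseteq R\cap R^\dagger\subseteq R\subseteq E.$$
So $E=R$ is a symmetric enhanced simulation contained in $P$, which gives $E\subseteq B$. Hence $B=E=R$ is a congruence and a flexible simulation. ∎

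## 9. Conclusion

We have shown that preservation of functional bisimulations suffices for congruence of applicative bisimilarity, for inductively defined transitions on uniquely parsed terms. Neither the size of operations and rules nor the well-foundedness of terms plays any role. The same theorem handles labels, probabilistic targets and early-style communication. It extends to negative premises stratified by type, though not to locally stratified ones.

Our hypotheses are sufficient conditions. Proposition 6.5 shows that the main ones cannot simply be omitted, but we do not characterise the languages in which bisimilarity is a congruence. We also leave aside syntax modulo equations, the arbitrary relators of [DGL17], and the distances of [Urb25]. The argument of §8.3 uses only intersections and converse, so it would be natural to try it in these settings.

## References

[Abr90] S. Abramsky. The lazy lambda calculus. In *Research Topics in Functional Programming*. Addison-Wesley, 1990.

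[Ber98] K. L. Bernstein. A congruence theorem for structured operational semantics of higher-order languages. *LICS*, 1998.

[BG96] R. Bol and J. F. Groote. The meaning of negative premises in transition system specifications. *J. ACM* 43(5), 1996.

[BHL20] P. Borthelle, T. Hirschowitz and A. Lafont. A cellular Howe theorem. *LICS*, 2020.

[DGL17] U. Dal Lago, F. Gavazzo and P. B. Levy. Effectful applicative bisimilarity: monads, relators, and Howe's method. *LICS*, 2017.

[DSA14] U. Dal Lago, D. Sangiorgi and M. Alberti. On coinductive equivalences for higher-order probabilistic functional programs. *POPL*, 2014.

[FPT99] M. Fiore, G. Plotkin and D. Turi. Abstract syntax and variable binding. *LICS*, 1999.

[Gla17] R. van Glabbeek. Lean and full congruence formats for recursion. *LICS*, 2017.

[GMS+23] S. Goncharov, S. Milius, L. Schröder, S. Tsampas and H. Urbat. Towards a higher-order mathematical operational semantics. *POPL*, 2023.

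[Gro93] J. F. Groote. Transition system specifications with negative premises. *Theor. Comput. Sci.* 118(2), 1993.

[GV92] J. F. Groote and F. Vaandrager. Structured operational semantics and bisimulation as a congruence. *Inf. Comput.* 100(2), 1992.

[HL22] T. Hirschowitz and A. Lafont. A categorical framework for congruence of applicative bisimilarity in higher-order languages. *Log. Methods Comput. Sci.* 18(3:37), 2022.

[HL23] T. Hirschowitz and A. Lafont. A more general categorical framework for congruence of applicative bisimilarity. arXiv:2303.11679, 2023.

[How96] D. J. Howe. Proving congruence of bisimulation in functional programming languages. *Inf. Comput.* 124(2), 1996.

[Las98] S. B. Lassen. *Relational Reasoning about Functions and Nondeterminism*. PhD thesis, Aarhus, 1998.

[Lev06] P. B. Levy. Infinitary Howe's method. *Electron. Notes Theor. Comput. Sci.* 164(1), 2006.

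[LS15] S. Lenglet and A. Schmitt. Howe's method for contextual semantics. *CONCUR*, 2015.

[MGR05] M. R. Mousavi, M. J. Gabbay and M. A. Reniers. SOS for higher order processes. *CONCUR*, 2005.

[MU04] R. Matthes and T. Uustalu. Substitution in non-wellfounded syntax with variable binding. *Theor. Comput. Sci.* 327, 2004.

[San96] D. Sangiorgi. Bisimulation for higher-order process calculi. *Inf. Comput.* 131(2), 1996.

[Urb25] H. Urbat. Higher-order behavioural conformances via fibrations. arXiv:2507.18509, 2025.

[UTG+23] H. Urbat, S. Tsampas, S. Goncharov, S. Milius and L. Schröder. Weak similarity in higher-order mathematical operational semantics. *LICS*, 2023.
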